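\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of 2-universality in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\alpha>0$ and let $G_\alpha$ be an $n$-vertex graph with minimum degree at least $\alpha n$.
Parczyk [\emph{2-universality in randomly perturbed graphs}, European Journal of Combinatorics \textbf{87} (2020), 103118] proved that for $p=\omega(n^{-2/3})$ the union $G_\alpha\cup G(n,p)$ a.a.s.\ contains all $n$-vertex graphs of maximum degree at most $2$ simultaneously.

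We give a short proof of this theorem and of its two variants for graphs of given girth.
We relabel the random graph by a random permutation, apply one list embedding property twice, and finish with a single simultaneous switching.
For each target graph the relabelling fails with exponentially small probability, and there are only $e^{o(n)}$ targets.
The only results we quote in the proof are the inequalities of Janson and Azuma.
\end{abstract}

\maketitle

\section{Introduction}

Spanning cycles can be forced by large degrees or by randomness.
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ gives a Hamilton cycle in a graph on $n\ge3$ vertices.
In the binomial random graph $G(n,p)$, whose edges appear independently with probability $p$, the threshold for a Hamilton cycle is $\log n/n$, by work of Kor\v{s}unov~\cite{Korsunov} and P\'osa~\cite{Posa}.
As usual, an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

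\subsection{Randomly perturbed graphs}

When both resources are available, less of each is needed.
Throughout, $\alpha\in(0,1)$ is a constant and $G_\alpha$ is an arbitrary fixed graph on $[n]=\{1,\dots,n\}$ with minimum degree at least $\alpha n$.
Bohman, Frieze, and Martin~\cite{BFM} showed that the \emph{randomly perturbed graph} $G_\alpha\cup G(n,p)$ is a.a.s.\ Hamiltonian once $p=\omega(1/n)$.
Analogous results for bounded degree trees and for factors are due to Krivelevich, Kwan, and Sudakov~\cite{KKS} and to Balogh, Treglown, and Wagner~\cite{BTW}.
B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP} then gave a general method, based on switching vertices, for embedding one given spanning graph in this model.

\subsection{Universality}

A graph is \emph{$\cF$-universal} if it contains a copy of each member of the family $\cF$.
Write $\cF(n,2)$ for the family of $n$-vertex graphs with maximum degree at most $2$, and $\cF^\ell(n,2)$ for those members that have no cycle shorter than $\ell$.
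Aigner and Brandt~\cite{AB} proved that minimum degree $(2n-1)/3$ implies $\cF(n,2)$-universality.
In $G(n,p)$ the threshold is $n^{-2/3}\log^{1/3}n$, as shown by Ferber, Kronenberg, and Luh~\cite{FKL}; see~\cite{CLZ} for cycle factors of growing girth.
In the perturbed model, universality for bounded degree trees was established in~\cite{BHKMPP}.
Parczyk~\cite{Parczyk} adapted that argument to prove the following.

\begin{thm}[Parczyk]\label{thm:main}
If $p=\omega(n^{-2/3})$, then $G_\alpha\cup G(n,p)$ is a.a.s.\ $\cF(n,2)$-universal.
\end{thm}

The order of $p$ is best possible for $\alpha<1/3$.
The thresholds for $1/3\le\alpha<2/3$ were later determined by B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS}, who rely on Theorem~\ref{thm:main} for smaller $\alpha$.
Theorem~\ref{thm:main} is the case $\ell=3$ of the first of two further results from~\cite{Parczyk}.

\begin{thm}[Parczyk]\label{thm:girth}
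If $\ell\ge3$ is a fixed integer and $p=\omega(n^{-(\ell-1)/\ell})$, then $G_\alpha\cup G(n,p)$ is a.a.s.\ $\cF^\ell(n,2)$-universal.
\end{thm}

\begin{thm}[Parczyk, with a larger constant]\label{thm:large}
If $\ell\ge 66\alpha^{-3}$ is an integer and $p=\omega(1/n)$, then $G_\alpha\cup G(n,p)$ is a.a.s.\ $\cF^\ell(n,2)$-universal.
\end{thm}

The purpose of this note is to give one short proof of all three theorems.
The constant $66$, which replaces roughly $10^6$ in~\cite{Parczyk}, is a by-product.

\subsection{Proof sketch}

Given a target graph $F$, let $W$ consist of every $k$th vertex along its paths and cycles, together with the neighbours of these vertices.
Then both $F-W$ and $F[W]$ have small components.
A typical $G(n,p)$ contains every such graph of the required girth, even if each vertex has to be placed in a prescribed list, as long as the lists have some room to spare.
We use this once to embed $F-W$.
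By symmetry this copy lies in a uniformly random position relative to $G_\alpha$, so each uncovered vertex can take over the role of linearly many covered ones.
These replaceable vertices form the lists for a second embedding, that of $F[W]$.
Carrying out all the replacements gives a copy of $F$.

The reservoir sets, the simultaneous switching on an independent set, and the use of symmetry all come from~\cite{BMPP}.
There the embedding of a single graph is completed with a second round of random edges.
For universality, the proofs in~\cite{BHKMPP,Parczyk} build the reservoir by hand inside a pseudorandom graph.
In~\cite{Parczyk} this takes upper and lower subgraph counts and a random greedy choice of cherries, triangles, or $4$-cycles, which then have to be extended to parts of $F$.
It is followed by a long path argument and by an iterated switching, with separate steps for edges and triangles.

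Two observations let us omit all of this.
First, with the above choice of $W$, one list embedding property handles both parts of $F$, whatever its cycle lengths.
Second, once this property holds, the only remaining way to fail has exponentially small probability, while there are just $e^{o(n)}$ non-isomorphic targets.
So a union bound gives universality.
(A much harder union bound over targets underlies recent work on $G(n,p)$ by Campos, Morris, Morris, and Riordan~\cite{CMMR}.)
Our argument uses that $G_\alpha$ is fixed before the random edges are drawn, as it is in Theorems~\ref{thm:main}--\ref{thm:large}.
We do not reprove the deterministic intermediate statement of~\cite{Parczyk}.

Section~\ref{sec:overview} reduces the theorems to a statement about one target graph, which is proved in Section~\ref{sec:proof}.
The three auxiliary statements are proved in Section~\ref{sec:aux}.

\subsection{Notation and tools}

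We write $v(T)$ and $e(T)$ for the numbers of vertices and edges of a graph $T$, and $N_T(x)$ for the neighbourhood of $x$.
An \emph{embedding} is an injection on vertices that sends edges to edges.
Forests have infinite girth.
For a graph $G$ on $[n]$ and a permutation $\pi$ of $[n]$, the graph $\pi(G)$ has the edges $\pi(u)\pi(v)$ with $uv\in E(G)$.

\begin{lem}[Janson's inequality {\cite[Theorem~2.18]{JLR}}]\label{lem:janson}
Let $E_1,\dots,E_s$ be non-empty sets of edges of $K_n$.
Put $\mu=\sum_i p^{|E_i|}$ and $\overline\Delta=\sum p^{|E_i\cup E_j|}$, where the second sum is over all ordered pairs $(i,j)$ with $E_i\cap E_j\ne\varnothing$, including $i=j$.
Then the probability that $G(n,p)$ contains none of the $E_i$ is at most $\exp(-\mu^2/\overline\Delta)$.
\end{lem}

\begin{lem}[Azuma's inequality for permutations]\label{lem:azuma}
Let $f$ be a uniformly random bijection between two $n$-element sets.
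Let $X$ be a real function of $f$ that changes by at most $c$ when two values of $f$ are exchanged.
Then $\PP[X\le\EE X-t]\le\exp(-t^2/(2c^2n))$ for all $t>0$.
\end{lem}

This standard form, which goes back to Maurey~\cite{Maurey}, is \cite[Theorem~2.25]{JLR} applied to the martingale that reveals the values of $f$ one by one.
Its increments are at most $c$ in absolute value, because exchanging two candidates for the next value pairs up their completions.

\section{Overview of the proof of Theorems~\ref{thm:girth} and~\ref{thm:large}}\label{sec:overview}

From now on we fix
\[
k=\lceil 32\alpha^{-3}\rceil,\qquad\text{so that}\qquad 32\le k\quad\text{and}\quad 2k\le 66\alpha^{-3},
\]
and we assume that $n$ is sufficiently large in terms of $\alpha$.
We need only one property of the random graph.

\begin{defn}\label{def:flexible}
A graph $G$ on $[n]$ is \emph{$\ell$-flexible} if the following holds.
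Let $T$ be any graph with maximum degree at most $2$ and girth at least $\ell$ whose components have fewer than $2k$ vertices.
For each $x\in V(T)$ let $S_x\subseteq[n]$ be a \emph{list} with $|S_x|\ge v(T)+n/k$.
Then there is an embedding $h$ of $T$ into $G$ with $h(x)\in S_x$ for all $x$.
\end{defn}

\begin{prop}\label{prop:flexible}
Suppose that $\ell\ge3$ is fixed and $p=\omega(n^{-(\ell-1)/\ell})$, or that $\ell\ge2k$ and $p=\omega(1/n)$.
Then $G(n,p)$ is a.a.s.\ $\ell$-flexible.
\end{prop}

\begin{thm}\label{thm:one}
Let $G$ be an $\ell$-flexible graph on $[n]$, let $F\in\cF^\ell(n,2)$, and let $\pi$ be a uniformly random permutation of $[n]$.
Then $G_\alpha\cup\pi(G)$ contains a copy of $F$ with probability at least $1-n^2e^{-n/(72k^2)}$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:girth} and~\ref{thm:large}]
A graph in $\cF(n,2)$ is determined up to isomorphism by the multiplicities of the at most $2\sqrt n$ possible components on at most $\sqrt n$ vertices, together with the list of its at most $\sqrt n$ larger components.
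Hence there are at most $(2n+1)^{3\sqrt n}=e^{o(n)}$ isomorphism types.

Draw $G$ from $G(n,p)$ and, independently, a uniformly random permutation $\pi$.
Then $\pi(G)$ also has the distribution of $G(n,p)$.
By Proposition~\ref{prop:flexible}, a.a.s.\ $G$ is $\ell$-flexible.
For each such $G$, Theorem~\ref{thm:one} and a union bound show that $G_\alpha\cup\pi(G)$ fails to be $\cF^\ell(n,2)$-universal with probability at most $e^{o(n)}n^2e^{-n/(72k^2)}=o(1)$.
\end{proof}

To prove Theorem~\ref{thm:one} we select two sets of vertices in $F$.
The set $W$ is embedded last, and the vertices of $I$ are the ones that may be moved to make room for it.

\begin{lem}\label{lem:partition}
Every $F\in\cF(n,2)$ has disjoint vertex sets $W$ and $I$ such that
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P1} $n/k\le|W|\le4n/k$, and all components of $F[W]$ and $F-W$ have fewer than $2k$ vertices;
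\item\label{P2} each vertex of $W$ has at most one neighbour outside $W$;
\item\label{P3} $|I|\ge n/4$, and no vertex of $I$ has a neighbour in $W\cup I$.
\end{enumerate}
\end{lem}

Given $F$, $I$, a bijection $f\colon V(F)\to[n]$, and vertices $u,v\in[n]$, possibly equal, define the \emph{reservoir set}
\[
B_f(u,v)=\bigl\{r\in I:\ f(r)\in N_{G_\alpha}(u)\ \text{ and }\ f(N_F(r))\subseteq N_{G_\alpha}(v)\bigr\}.
\]
Thus a vertex $r\in B_f(u,v)$ can be moved to $v$, and doing so vacates a neighbour of $u$.

\begin{lem}\label{lem:reservoir}
Let $F\in\cF(n,2)$, let $I\subseteq V(F)$ have size at least $n/4$, and let $f\colon V(F)\to[n]$ be a uniformly random bijection.
With probability at least $1-n^2e^{-n/(72k^2)}$ we have $|B_f(u,v)|\ge5n/k$ for all $u,v\in[n]$.
\end{lem}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:proof}

Take $W$ and $I$ from Lemma~\ref{lem:partition}.

\medskip\noindent\textbf{Step 1.}
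By~\ref{P1} we have $n\ge v(F-W)+n/k$, so flexibility with all lists equal to $[n]$ gives an embedding of $F-W$ into $G$.
Extend it arbitrarily to a bijection $f_0\colon V(F)\to[n]$.
As $f_0$ is chosen before $\pi$, the bijection $f=\pi\circ f_0$ is uniformly random, and it embeds $F-W$ into $\pi(G)$.
By Lemma~\ref{lem:reservoir}, it suffices to find a copy of $F$ whenever all sets $B_f(u,v)$ have size at least $5n/k$.
Fix a permutation $\pi$ for which this is the case.

\medskip\noindent\textbf{Step 2.}
By~\ref{P2}, a vertex $x\in W$ has at most one neighbour outside $W$.
Call this neighbour $x'$, and put $x'=x$ if there is none.
Give $x$ the list
\[
S_x=f\bigl(B_f(f(x'),f(x))\bigr),
\]
which has size at least $5n/k\ge|W|+n/k$.
Since $\pi(G)$ is $\ell$-flexible, by~\ref{P1} there is an embedding $h$ of $F[W]$ into $\pi(G)$ with $h(x)\in S_x$ for all $x\in W$.
The vertices $r_x=f^{-1}(h(x))$ are distinct elements of $I$, and $r_x\in B_f(f(x'),f(x))$.

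\medskip\noindent\textbf{Step 3.}
Obtain $g$ from $f$ by exchanging the images of $x$ and $r_x$ for all $x\in W$.
These pairs are disjoint, so $g$ is a bijection.
It satisfies $g(x)=h(x)$ and $g(r_x)=f(x)$ for $x\in W$, and it agrees with $f$ elsewhere.
We check the edges of $F$.
\begin{itemize}
\item An edge inside $W$ is mapped as under $h$, and so to an edge of $\pi(G)$.
\item An edge leaving $W$ has the form $xx'$, where $x'\notin I$ by~\ref{P3}. Its image is $f(r_x)f(x')$, which is an edge of $G_\alpha$ because $r_x\in B_f(f(x'),f(x))$.
\item An edge $r_xy$ has $y\notin W\cup I$ by~\ref{P3}. Its image is $f(x)f(y)$, which is an edge of $G_\alpha$ for the same reason.
\item Any other edge lies in $F-W$ and is mapped as under $f$, and so to an edge of $\pi(G)$.
\end{itemize}
Hence $g$ embeds $F$ into $G_\alpha\cup\pi(G)$.\qed

\section{Proof of auxiliary statements}\label{sec:aux}

The first proof is the usual argument for almost spanning factors; compare~\cite[Theorem~4.9]{JLR}.

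\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
Let $m=\lfloor n/(2k^2)\rfloor$ and note that $mp\to\infty$.
Let $J$ be a path or a cycle with $v(J)<2k$ and girth at least $\ell$, and let $V_x\subseteq[n]$, for $x\in V(J)$, be disjoint sets of size $m$.
We claim that with probability $1-e^{-\omega(n)}$ some embedding of $J$ into $G(n,p)$ sends each $x$ into $V_x$.

This is trivial if $J$ is a single vertex.
Otherwise apply Lemma~\ref{lem:janson} to the images of $E(J)$ under the $m^{v(J)}$ candidate maps, so that $\mu=m^{v(J)}p^{e(J)}$.
If two images intersect, their common edges correspond to a subgraph $K\subseteq J$ with at least one edge and no isolated vertices, and the two maps agree on $V(K)$.
Summing over the at most $2^{2k}$ such subgraphs gives
\[
\overline\Delta\le\sum_K m^{2v(J)-v(K)}p^{2e(J)-e(K)}=\mu^2\sum_K\frac1{m^{v(K)}p^{e(K)}}.
\]
If $K$ is a forest, then $m^{v(K)}p^{e(K)}\ge m(mp)^{e(K)}=\omega(n)$.
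If not, then $K=J$ is a cycle, so $\ell\le v(J)<2k$ and therefore $p=\omega(n^{-(\ell-1)/\ell})$.
In this case $m^{v(K)}p^{e(K)}\ge(mp)^\ell=\omega(n)$.
Thus $\mu^2/\overline\Delta=\omega(n)$, which proves the claim.

There are at most $4k\cdot2^{2kn}$ choices of $J$ and the sets $V_x$, so a.a.s.\ the required embedding exists for all of them.
Assume this, and let $T$ and the lists $S_x$ be as in Definition~\ref{def:flexible}.
Embed the components of $T$ one after another.
When a component $J$ is reached, each list still has at least $n/k\ge2km$ unused vertices.
So we can choose disjoint $m$-sets $V_x\subseteq S_x$ of unused vertices for $x\in V(J)$, and embed $J$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Number the vertices of $F$ by $1,\dots,n$, one component at a time and in order along each path or cycle.
Mark the vertices congruent to $1$ modulo $k$, and let $W$ consist of the marked vertices and their neighbours.
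Then $n/k\le|W|\le3\lceil n/k\rceil\le4n/k$.
A vertex of $W$ is marked or has a marked neighbour, which gives~\ref{P2}.

The vertices of a connected subgraph of $F$ form at most two intervals.
If there are at least $2k$ of them, they therefore include $k$ consecutive numbers.
One of these is marked.
At most five are in $W$, since the only candidates are those congruent to $0$, $1$, or $2$ and the first and last vertex of the component.
So the subgraph meets both $W$ and its complement, which gives~\ref{P1}.

By~\ref{P2}, deleting $W$ and all its neighbours leaves at least $n-2|W|\ge n-8n/k\ge3n/4$ vertices.
The remaining graph is $3$-colourable, and a largest colour class $I$ satisfies~\ref{P3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
Fix $u,v\in[n]$ and let $X=|B_f(u,v)|$.
For $r\in I$, reveal the images of $r$ and of its at most two neighbours in turn.
Each lands in the required neighbourhood with conditional probability at least $(\alpha n-2)/n$.
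Since $\alpha^3/4\ge8/k$ and $n$ is large,
\[
\EE X\ge\frac n4\Bigl(\alpha-\frac2n\Bigr)^3\ge\frac{6n}k.
\]
Exchanging the images of two vertices of $F$ can change membership in $B_f(u,v)$ only for these vertices and their neighbours, so it changes $X$ by at most $6$.
Lemma~\ref{lem:azuma} with $c=6$ and $t=n/k$ gives $\PP[X<5n/k]\le e^{-n/(72k^2)}$.
A union bound over the $n^2$ pairs $(u,v)$ completes the proof.
\end{proof}

\end{document}
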